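\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\cl}[1]{\langle #1\rangle}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
Bonahon showed that the bordism group of orientation-preserving diffeomorphisms of closed surfaces is $\Z^\infty\oplus(\Z/2\Z)^\infty$. If two or more diffeomorphisms are required to extend over one and the same $3$-manifold, the corresponding object is the bordism group of actions of a nonabelian free group on surfaces. We compute this group: it is isomorphic to $\Z^\infty\oplus\bigoplus_{n\ge2}(\Z/n\Z)^\infty$. Every class is uniquely a sum of prime classes and a class coming from a finite group action, and we find all relations among classes of the second kind. The classes that no single diffeomorphism can detect form a subgroup isomorphic to the whole group.
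\end{abstract}

\title{Bordism of actions of free groups on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{sec1}

Let $\Gamma$ be a discrete group. A {\it $\Gamma$-manifold} is a compact oriented smooth manifold, possibly disconnected, on which $\Gamma$ acts by orientation-preserving diffeomorphisms. The action need not be free or faithful. A {\it $\Gamma$-surface} is a closed $\Gamma$-manifold of dimension two. We write $-F$ for the $\Gamma$-surface $F$ with its orientation reversed. The following relation goes back to Browder \cite{Br} in the case $\Gamma=\Z$.

\begin{dfn}[cf.\ \cite{Br,MN}]
\label{dfn:bordism}
Two $\Gamma$-surfaces $F_0$ and $F_1$ are {\it bordant} if there is a $3$-dimensional $\Gamma$-manifold $M$ such that
\begin{itemize}
\setlength{\itemsep}{2mm}
\item $\partial M=(-F_0)\sqcup F_1$ as a $\Gamma$-surface, and
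\item the action is a product on a collar of $\partial M$.
\end{itemize}
\end{dfn}

The second condition can always be arranged if $\Gamma$ is finite or free. Bordism classes form an abelian group under disjoint union, which we denote by $\Delta(\Gamma)$.

For $\Gamma=\Z$, Browder's problem of computing the bordism groups of diffeomorphisms was solved by Kreck \cite{Kr} in dimensions at least four and by Melvin \cite{Me} in dimension three. For surfaces, Bonahon \cite{Bo} proved
\[
\Delta(\Z)\cong\Z^\infty\oplus(\Z/2\Z)^\infty ;
\]
see also Edmonds--Ewing \cite{EE}. Here $A^\infty$ is the direct sum of countably infinitely many copies of $A$. For finite $\Gamma$ the group $\Delta(\Gamma)$ is the subject of \cite{ASSU}. For other discrete groups much less is known. Mann--Nariman \cite{MN} discuss the general bordism problem and give obstructions to extending an action over a given $3$-manifold.

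Suppose that $\Gamma$ is free of rank $k$. A $\Gamma$-surface is then a surface with $k$ diffeomorphisms. It represents zero exactly when it bounds a $3$-manifold over which all $k$ of them extend. Equivalently, $\Delta(\Gamma)$ is the fiberwise bordism group of oriented surface bundles over a wedge of $k$ circles. To our knowledge it has not been computed for any $k\ge2$, and our main result does so for all of them.

\begin{thm}[Structure Theorem]
\label{thm:main}
If $\Gamma$ is a free group of finite rank at least two, then
\[
\Delta(\Gamma)\cong\Z^\infty\oplus\bigoplus_{n\ge2}(\Z/n\Z)^\infty .
\]
\end{thm}

Since $\Z$ is a retract of $\Gamma$, the result of \cite{Bo} gives a direct summand $\Z^\infty\oplus(\Z/2\Z)^\infty$ of $\Delta(\Gamma)$. It does not tell which other orders occur, or whether there are infinitely divisible elements. By Theorem~\ref{thm:main}, every order occurs and no non-zero element is divisible by all integers. Moreover, if a group $\Gamma'$ maps onto a free group of rank two, as closed orientable surface groups of genus at least two do, then that free group is a retract of $\Gamma'$. So the group in Theorem~\ref{thm:main} is a direct summand of $\Delta(\Gamma')$.

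From now on $\Gamma$ is a free group of finite rank, with a fixed set of free generators.

To describe the elements of $\Delta(\Gamma)$, we need some terminology. Two $\Gamma$-surfaces are {\it equivalent}, written $F\simeq F'$, if some orientation-preserving diffeomorphism $F\to F'$ commutes up to isotopy with every element of $\Gamma$. A $\Gamma$-surface is {\it transitive} if it is non-empty and $\Gamma$ permutes its components transitively. Each $\Gamma$-surface is a disjoint union of transitive ones, its {\it orbits}. A $\Gamma$-manifold is {\it periodic} if the action factors through a finite quotient of $\Gamma$. A $\Gamma$-surface $F$ has {\it finite type} if the image of $\Gamma$ in $\pi_0\Diff(F)$ is finite.

A {\it compression body} with outer boundary $F=F\times\{1\}$ is obtained from $F\times[0,1]$ by attaching $2$-handles to $F\times\{0\}$ and filling the resulting boundary spheres on that side with balls. A $\Gamma$-surface $F$ is {\it minimal} if it has no sphere components and its action extends over no such compression body except $F\times[0,1]$. A transitive $\Gamma$-surface is {\it prime} if
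\begin{itemize}
\setlength{\itemsep}{2mm}
\item it is minimal and does not have finite type, and
\item it is not the boundary of a $\Gamma$-manifold that is an interval bundle over a closed surface.
\end{itemize}

\begin{thm}[Prime Decomposition Theorem]
\label{thm:prime}
Every element of $\Delta(\Gamma)$ has an expression
\[
p+k_1[x_1]+\dots+k_m[x_m]\qquad(m\ge0),
\]
where $p$ is the class of a periodic $\Gamma$-surface, the $x_i$ are prime, $x_i\not\simeq\pm x_j$ for $i\ne j$, and the $k_i$ are positive integers with $k_i=1$ whenever $x_i\simeq-x_i$. The element determines $p$, and it determines the pairs $(k_i,x_i)$ up to order and equivalence.
\end{thm}

A prime class therefore has order $2$ or $\infty$, and all other torsion comes from periodic actions. Let $P$ be the bordism group of periodic $\Gamma$-surfaces in which the bordisms are also required to be periodic. Let $R\subset P$ be the subgroup generated by the differences $[T]-[T']$, where $T\simeq T'$ are periodic $\Gamma$-surfaces all of whose components are tori.

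\begin{prop}
\label{prop:periodic}
The kernel of the natural map $P\to\Delta(\Gamma)$ is $R$. The group $P/R$ is a countable direct sum of cyclic groups.
\end{prop}

The proofs of Theorem~\ref{thm:prime} and of the first statement of Proposition~\ref{prop:periodic} follow Bonahon's method for one diffeomorphism. The subgroup $R$ is a new feature: it vanishes in rank one, but not in higher rank (Remark~\ref{rem:R}). It links actions of infinitely many different finite groups, and so it might have produced infinitely divisible classes. We exclude this by showing that $R$ is preserved when an action is divided by a normal subgroup.

The following examples supply the torsion.

\begin{prop}
\label{prop:example}
For every $n\ge2$ there is a finite group with four generators, acting freely on a closed connected surface $Y_n$, with the following properties.
\begin{itemize}
\setlength{\itemsep}{2mm}
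\item[(1)] As a surface acted on by the free group of rank four, $Y_n$ has order $n$ in the bordism group.
\item[(2)] If $\Gamma$ has rank at least two, then the $\Gamma$-surfaces induced from $Y_n$ by suitable subgroups of finite index generate a direct summand $(\Z/n\Z)^\infty$ of $\Delta(\Gamma)$.
\item[(3)] On each of these surfaces, each element of the free group acts by a diffeomorphism that represents zero in $\Delta(\Z)$.
\end{itemize}
\end{prop}

\begin{remark}
Samperton \cite{Sa} found the first free actions of finite groups on surfaces that do not extend to actions of the same group on an oriented $3$-manifold. He used the Bogomolov multiplier, and our invariant is a version of his obstruction. The conclusion of Proposition~\ref{prop:example}~(1) is stronger. No compact oriented $3$-manifold bounded by $Y_n$ admits extensions of all four generators, even if the extensions need not have finite order or satisfy any relation.
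\end{remark}

Looking at one element of $\Gamma$ at a time gives a homomorphism
\[
\rho\colon\Delta(\Gamma)\longrightarrow\prod_{\gamma\in\Gamma}\Delta(\Z).
\]
Its kernel consists of the classes that Bonahon's group does not detect.

\begin{thm}
\label{thm:ker}
If $\Gamma$ has rank at least two, then $\Ker\rho\cong\Z^\infty\oplus\bigoplus_{n\ge2}(\Z/n\Z)^\infty$.
\end{thm}

\section{Prime decomposition in $\Delta(\Gamma)$}

The goal of this section is Theorem~\ref{thm:structure}, which contains Theorem~\ref{thm:prime} and the first statement of Proposition~\ref{prop:periodic}.

We use freeness of $\Gamma$ as follows: the generators may be isotoped, or extended over a larger manifold, independently of one another, and the result is again an action. In particular, equivalent $\Gamma$-surfaces are bordant. Also, if each generator preserves a submanifold of a $\Gamma$-manifold $M$ up to ambient isotopy, then we can make that submanifold invariant without changing the equivalence class of $\partial M$.

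A $\Gamma$-surface is minimal if and only if all its orbits are. A transitive $\Gamma$-surface has the form $\Gamma\times_HS$, where $S$ is a component and $H$ is its stabilizer. A {\it slope} on a torus is an isotopy class of unoriented essential simple closed curves.

\begin{lem}
\label{lem:minimal}
\begin{itemize}
\setlength{\itemsep}{2mm}
\item[(1)] Every element of $\Delta(\Gamma)$ has a minimal representative.
\item[(2)] A minimal $\Gamma$-surface contains no non-empty family of disjoint essential simple closed curves that is $\Gamma$-invariant up to isotopy.
\end{itemize}
\end{lem}

\begin{proof}
(1) Diffeomorphisms of spheres extend over balls, so sphere components can be discarded. Among the representatives without spheres, choose $F$ so that the sum of the squares of the genera of its components is least. Suppose that the action extends over a compression body that is not a product. Its inner boundary is a representative without spheres for which this sum is smaller, a contradiction.

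(2) Make such a family invariant, attach $2$-handles to $F\times[0,1]$ along it, and fill the boundary spheres. This compression body is not a product, and each generator extends over it.
\end{proof}

Next we consider actions of a finite group $G$. Note that $P$ is the direct limit of the groups $\Delta(\Gamma/N)$, where $N$ runs over the normal subgroups of finite index. Call a transitive $G$-surface $G\times_HS$ {\it triangular} if $S$ has positive genus and $S\to S/H$ is a covering of the sphere with exactly three branch points. We use the same word for periodic $\Gamma$-surfaces.

\begin{lem}
\label{lem:finite}
Let $G$ be a finite group.
\begin{itemize}
\setlength{\itemsep}{2mm}
\item[(1)] A $G$-surface represents zero in $\Delta(G)$ if its components are spheres, or if they are tori and carry a $G$-invariant choice of slopes.
\item[(2)] Every element of $\Delta(G)$ is represented by a disjoint union of triangular $G$-surfaces, and $\Delta(G)$ is finitely generated.
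\end{itemize}
\end{lem}

\begin{proof}
(1) It is enough to extend the action of the stabilizer $H$ of a component $S$. A finite group action on a sphere is conjugate to a linear one, which extends over the ball. If $S$ is a torus, choose an invariant flat metric. The linear part of an element of $H$ is a rotation preserving a slope, so it is $\pm1$. After identifying $S$ with $S^1\times S^1\subset\C^2$, each element of $H$ acts as $(z,w)\mapsto(az,bw)$ or as $(z,w)\mapsto(a\bar z,b\bar w)$. The same formulas define an orientation-preserving action on $D^2\times S^1$.

(2) Let $F$ be a $G$-surface. Choose disjoint circles in $F/G$, missing the branch points, that cut it into planar pieces, each having at most three branch points and boundary circles in total. Their preimage is an invariant family of circles in $F$, and the stabilizer of each of these circles acts on its annular neighborhood by rotations. So we can attach $2$-handles to $F\times[0,1]$ equivariantly along them. Each new disk contributes at most one branch point to the quotient. Hence the quotient of the new boundary consists of spheres with at most three branch points each. Every orbit of the new boundary is thus triangular or a union of spheres, and the latter can be discarded by (1).

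A triangular $G$-surface is determined by the stabilizer $H$ of a component, the kernel $K$ of the action of $H$ on it, and three monodromy elements of $H/K$. So there are finitely many of them.
\end{proof}

\begin{lem}
\label{lem:triangular}
A triangular periodic $\Gamma$-surface is minimal.
\end{lem}

\begin{proof}
Otherwise there is a component $S$, with stabilizer $H$, such that the action of $H$ extends over a compression body $C\ne S\times[0,1]$ with outer boundary $S$.

If $S$ is a torus, then $C$ is a solid torus and $H$ preserves the slope of its meridian. But the branching orders are $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. So $H$ contains a rotation of order at least three, which preserves no slope.

Let $S$ have genus at least two, and give it an $H$-invariant hyperbolic metric. The kernel of $\pi_1S\to\pi_1C$ is non-trivial and $H$-invariant. Let $\widehat S\to S$ be the corresponding covering. Since $\widehat S$ lies in the boundary of the universal cover of $C$, any two closed curves in $\widehat S$ have intersection number zero.

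Consider the shortest closed geodesics of $\widehat S$; they exist because $S$ has finitely many closed geodesics below any given length. Each is simple, since otherwise it would contain a shorter essential loop. Two distinct ones meet at most once. Indeed, given two common points, the shorter arcs between them would form an essential loop that is no longer than the geodesics and can be shortened at its corners. As the intersection number is zero, distinct shortest geodesics are disjoint. Their union therefore projects to a non-empty $H$-invariant union of disjoint simple closed geodesics in $S$.

Take a thin invariant neighborhood of this union whose boundary misses the ramification points. That boundary projects to disjoint simple closed curves in $S/H$. Each of them bounds a disk containing at most one branch point, and the preimage of such a disk is a union of disks. Hence the geodesics are null-homotopic in $S$, a contradiction.
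\end{proof}

We need Nielsen realization in the following form, where diffeomorphisms are allowed to reverse orientation.

\begin{lem}
\label{lem:Nielsen}
Let $F$ be a closed orientable surface without sphere components. A homomorphism from a group to $\pi_0\Diff(F)$ with finite image is induced by an action that factors through a finite quotient. If $F$ has no torus components, any two such actions are conjugate by a diffeomorphism isotopic to the identity.
\end{lem}

\begin{proof}
On torus components, identified with $\R^2/\Z^2$, use linear maps. For the other components, apply Kerckhoff's theorem \cite{Ke} to the stabilizer of one component in each orbit, and induce.

For uniqueness, choose an invariant hyperbolic metric for each of the two actions. By the theorems of Eells--Sampson and Hartman, exactly one harmonic map from the first metric to the second is homotopic to the identity. It is a diffeomorphism \cite{SY}, and its uniqueness makes it equivariant.
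\end{proof}

Let $F$ be a $\Gamma$-surface of finite type without sphere components. Define
\[
\cl{F}\in P/R
\]
to be the class of any periodic $\Gamma$-surface equivalent to $F$. By Lemma~\ref{lem:Nielsen} and the definition of $R$, this is well defined. It is additive, it changes sign with the orientation, and it depends only on the equivalence class of $F$. By Lemma~\ref{lem:finite}~(1), $\cl{F}=0$ if $F$ consists of tori with a $\Gamma$-invariant choice of slopes.

\begin{lem}
\label{lem:bundle}
Let the $\Gamma$-manifold $E$ be an interval bundle over a closed surface, and suppose that $F=\partial E$ has no sphere components. Let $\tau$ be the orientation-reversing involution of $F$ that exchanges the ends of each fiber. Then $\tau$ commutes up to isotopy with every element of $\Gamma$. If $F$ has finite type, then $\cl{F}=0$.
\end{lem}

\begin{proof}
We have $E=(F\times[-1,1])/((x,t)\sim(\tau x,-t))$. For each component $S$ of $F$, the product $S\times[-1,1]$ is the covering of a component of $E$ that corresponds to $\pi_1S$. Hence each $\gamma\in\Gamma$ lifts to a diffeomorphism of $F\times[-1,1]$ that equals $\gamma$ on $F\times\{1\}$. This lift equals $\tau\gamma\tau$ on $F\times\{-1\}$. So $\gamma$ and $\tau\gamma\tau$ are homotopic, and therefore isotopic.

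Let $F$ have finite type. We may assume that all components of $E$ are diffeomorphic. If they are twisted bundles over the Klein bottle, then the kernel of $H_1(F;\Q)\to H_1(E;\Q)$ gives an invariant choice of slopes, and $\cl{F}=0$.

In the other cases, apply Lemma~\ref{lem:Nielsen} to $\Gamma\times\Z/2\Z\to\pi_0\Diff(F)$. We get a periodic action of $\Gamma$, isotopic to the given one, that commutes with an involution $\tau'$ isotopic to $\tau$. This involution has no fixed points. If $F$ consists of tori, this holds because $\tau'$ preserves no component. Otherwise it holds because $\tau'$ is conjugate to $\tau$. Thus $(F\times[-1,1])/((x,t)\sim(\tau'x,-t))$ is a periodic $\Gamma$-manifold whose boundary is equivalent to $F$.
\end{proof}

The next lemma is Bonahon's reduction \cite{Bo}, carried out for all generators at once.

\begin{lem}
\label{lem:irreducible}
A minimal $\Gamma$-surface $F$ that represents zero bounds an irreducible $\Gamma$-manifold in which it is incompressible and which has no closed components.
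\end{lem}

\begin{proof}
Let $F=\partial M$. Call a finite family $\Sigma$ of disjoint spheres in the interior of $M$ {\it complete} if cutting along $\Sigma$ and capping with balls gives an irreducible manifold. Complete families exist by Kneser's theorem. Let $M_\Sigma$ be the union of those components of the capped manifold that have boundary.

Up to diffeomorphism fixing $F$, the manifold $M_\Sigma$ does not depend on $\Sigma$. We recall the standard argument. Adding a disjoint sphere to a complete family only adds a component $S^3$ to the capped manifold. Let $\Sigma$ and $\Sigma'$ be complete and transverse. If they are disjoint, compare both with their union. If not, surger a sphere $S\subset\Sigma$ along an innermost disk of $\Sigma'$. This gives spheres $S_1,S_2$ disjoint from $\Sigma$, which together with $S$ bound a $3$-sphere with three holes. So we can add $S_1,S_2$ to $\Sigma$ and then remove $S$, keeping the family complete and $M_\Sigma$ unchanged. This lowers the number of circles of intersection with $\Sigma'$.

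For each generator $\gamma$, the composition $M_\Sigma\to M_{\gamma\Sigma}\cong M_\Sigma$ now extends the action of $\gamma$ on $F$. So we may assume that $M$ is irreducible and has no closed components. By \cite[Theorem 2.1]{Bo}, $M$ contains a compression body, unique up to isotopy, whose outer boundary is $F$ and whose inner boundary is incompressible in $M$. We may take it to be invariant. As $F$ is minimal, it is a product, and so $F$ is incompressible.
\end{proof}

We use the following facts about compact, connected, orientable, irreducible $3$-manifolds whose boundary is non-empty, incompressible and contains no sphere.
\begin{itemize}
\setlength{\itemsep}{2mm}
\item[(a)] Up to isotopy there is a unique minimal family of disjoint incompressible tori cutting the manifold into pieces that are Seifert fibered or atoroidal. An atoroidal piece containing an essential annulus with both ends on tori is Seifert fibered. The fibration of a Seifert piece is unique up to isotopy, unless the piece is an interval bundle over the torus or the Klein bottle \cite{JS,Jo,Ha}.
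\item[(b)] There is a characteristic submanifold, unique up to isotopy, into which every essential annulus can be isotoped. Its frontier consists of essential annuli and tori. Its components are Seifert manifolds, or interval bundles that meet the boundary in their horizontal boundary \cite{JS,Jo}.
\item[(c)] Suppose that the manifold is not Seifert fibered and contains no essential torus or annulus. After its boundary tori are removed, it has a complete hyperbolic metric of finite volume with totally geodesic boundary. Every diffeomorphism between such manifolds is isotopic to a unique isometry, and their isometry groups are finite. These are the theorems of Thurston, Mostow--Prasad and Waldhausen; see \cite{Bo2}.
\end{itemize}

\begin{prop}
\label{prop:key}
Let $F$ be a minimal $\Gamma$-surface that represents zero. Then $F$ is a disjoint union of $\Gamma$-surfaces $F_0$ and $F_1$, where $F_0$ has finite type and $\cl{F_0}=0$, and $F_1$ bounds a $\Gamma$-manifold that is an interval bundle over a closed surface.
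\end{prop}

\begin{proof}
Take $M$ as in Lemma~\ref{lem:irreducible}. We may assume that $\Gamma$ preserves a tubular neighborhood of the tori in (a), so that it acts on the union of the pieces.

Consider first the Seifert pieces. A piece $T^2\times[0,1]$ is a whole component of $M$, because the family of tori is minimal and $M$ has no closed components. Let $W$ be the union of the other Seifert pieces. Each boundary torus of $W$ has a canonical slope. For the twisted interval bundle over the Klein bottle it is the rationally null-homologous slope, and otherwise it is the slope of the fiber. These slopes are $\Gamma$-invariant, so $W\cap F=\emptyset$ by Lemma~\ref{lem:minimal}~(2).

Next take the characteristic submanifolds of the pieces that are not Seifert fibered. They meet the components of $F$ of genus at least two in a subsurface that is $\Gamma$-invariant up to isotopy and whose boundary curves are essential. By Lemma~\ref{lem:minimal}~(2), this subsurface is closed. Suppose that one of these pieces contains an essential annulus. By (a), the annulus has an end on a component $S$ of $F$ of genus at least two. Then all of $S$ lies in one component of the characteristic submanifold. That component is an interval bundle over a closed surface, so it is a whole component of $M$.

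Hence the union of the pieces is $E\sqcup W\sqcup X$, where each part is invariant, $E$ consists of components of $M$ that are interval bundles over closed surfaces, and (c) applies to every component of $X$. Put $F_1=\partial E$ and $F_0=F\cap X$.

Replace each generator, acting on $X$, by the isometry isotopic to it, and truncate the cusps equivariantly. This makes $X$ a periodic $\Gamma$-manifold without changing the equivalence class of its boundary. So $\partial X$ has finite type and $\cl{\partial X}=0$. Write
\[
\partial X=F_0\sqcup T\sqcup T',
\]
where $T$ comes from the tori lying between $X$ and $W$, and $T'$ from the tori having $X$ on both sides. The slopes of $W$ give an invariant choice of slopes on $T$, so $\cl{T}=0$. The surface $-T'$ bounds the tubular neighborhood of the corresponding tori, so $\cl{T'}=0$ by Lemma~\ref{lem:bundle}. Therefore $\cl{F_0}=0$.
\end{proof}

Let $\mP_2$ be the set of equivalence classes of primes $x$ with $x\simeq-x$. The other equivalence classes of primes come in pairs $\{x,-x\}$; let $\mP_\infty$ contain one member of each pair. Both sets are countable, since mapping class groups are countable.

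\begin{thm}
\label{thm:structure}
Taking bordism classes defines an isomorphism
\[
\Bigl(\bigoplus_{\mP_\infty}\Z\Bigr)\oplus\Bigl(\bigoplus_{\mP_2}\Z/2\Z\Bigr)\oplus P/R\longrightarrow\Delta(\Gamma).
\]
\end{thm}

\begin{proof}
The map is well defined because equivalent $\Gamma$-surfaces are bordant. Each orbit of a minimal $\Gamma$-surface has finite type, is prime, or represents zero. So the map is onto by Lemmas~\ref{lem:minimal}~(1) and \ref{lem:Nielsen}.

By Lemma~\ref{lem:finite}~(2), any element of the domain is represented by a $\Gamma$-surface
\[
F=x_1\sqcup\dots\sqcup x_m\sqcup F',
\]
where the $x_i$ are prime, $x_i\not\simeq-x_j$ for $i\ne j$, and $F'$ is a union of triangular periodic $\Gamma$-surfaces. By Lemma~\ref{lem:triangular}, $F$ is minimal. Suppose that $[F]=0$, and write $F=F_0\sqcup F_1$ with $F_1=\partial E$ as in Proposition~\ref{prop:key}.

If $m>0$, then $x_1\subset F_1$, since $x_1$ does not have finite type. By Lemma~\ref{lem:bundle}, $\tau(x_1)$ is an orbit of $F$ equivalent to $-x_1$. It does not have finite type, so it is one of the $x_j$. By the choice of $F$ it must be $x_1$. But then $x_1$ is the boundary of a union of components of $E$, and it is not prime.

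Hence $m=0$. The given element is then $\cl{F}=\cl{F_0}+\cl{F_1}$, which is zero by Proposition~\ref{prop:key} and Lemma~\ref{lem:bundle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Write the element in the coordinates of Theorem~\ref{thm:structure}, and replace each term $k[x]$ with $x\in\mP_\infty$ and $k<0$ by $|k|[-x]$. This gives an expression of the required form. Conversely, any such expression displays these coordinates, so it is unique.
\end{proof}

\begin{remark}
\label{rem:R}
Let $\zeta=e^{2\pi i/3}$, and let $\Gamma$ have rank at least two. Let the first generator act on $\C/\Z[\zeta]$ as multiplication by $\zeta$. Let the second act either trivially or as translation by $1/2$, and let any others act trivially. The two actions are equivalent, and their kernels have index $3$ and $12$. In a connected periodic $\Gamma$-manifold, an element acting trivially on one boundary component acts trivially everywhere. So a periodic bordism between the two actions would show that the first one bounds an action of $\Z/3\Z$. This is impossible, since the fixed arcs would pair off its three fixed points. Thus $R\ne0$.

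In rank one $R=0$. Indeed, a periodic map of a torus that preserves no slope has a fixed point, so it is conjugate to a linear map.
\end{remark}

\section{Cyclic summands from finite group actions}

This section contains the proofs of Propositions~\ref{prop:periodic} and \ref{prop:example} and of Theorems~\ref{thm:main} and \ref{thm:ker}. We begin by constructing retractions of $P/R$ onto finitely generated subgroups.

Let $N$ be a normal subgroup of finite index in $\Gamma$, and let $F$ be a periodic $\Gamma$-surface. Choose an invariant complex structure on $F$. Then $F/N$ is a Riemann surface with a holomorphic action of $\Gamma/N$, so it is again a periodic $\Gamma$-surface.

\begin{lem}
\label{lem:quotient}
The rule $[F]\mapsto[F/N]$ defines a homomorphism $q_N\colon P\to P$, and $q_N(R)\subset R$.
\end{lem}

\begin{proof}
Suppose that $F$ bounds a periodic $\Gamma$-manifold $M$. Triangulate $M$ equivariantly \cite{Il} and subdivide. The quotient of a $2$-sphere or a $2$-disk by a finite group of rotations is again a sphere or a disk. So $M/N$ is an oriented PL $3$-manifold with boundary $F/N$ and with a simplicial action of $\Gamma/N$. A PL action of a finite group on a $3$-manifold can be smoothed; apply \cite{La} to the double, together with its reflection. A finite group action on a surface is determined, up to smooth conjugacy, by the topological type of its branched covering. Hence $[F/N]=0$ in $P$, and $q_N$ is well defined.

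The subgroup $R$ is generated by differences $[T]-[T']$ with $T=\Gamma\times_HS$ and $T'=\Gamma\times_HS'$, where $S$ and $S'$ are tori with equivalent periodic actions of $H$. Using invariant complex structures, write $S=\C/L$ and $S'=\C/L'$. Then $h\in H$ acts on them by
\[
z\mapsto\chi(h)z+c(h)\qquad\text{and}\qquad z\mapsto\chi'(h)z+c'(h).
\]
The equivalence induces an orientation-preserving linear map on first homology that conjugates the rotation $\chi(h)$ to $\chi'(h)$. Hence $\chi=\chi'$. If $\chi(H)\subset\{\pm1\}$, then $[T]=[T']=0$ by Lemma~\ref{lem:finite}~(1), and there is nothing to prove. So let $\chi(H)$ be generated by a root of unity $\xi$ of order $3$, $4$ or $6$.

We have
\[
T/N=\Gamma\times_{HN}\bigl(S/(H\cap N)\bigr),
\]
where $HN$ acts through $HN/N\cong H/(H\cap N)$, and similarly for $T'$. If $\chi$ is non-trivial on $H\cap N$, then $S/(H\cap N)$ and $S'/(H\cap N)$ are spheres, and $[T/N]=[T'/N]=0$.

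Otherwise $H\cap N$ acts by translations. The two quotients are then tori $\C/L_1$ and $\C/L_1'$, on which $H$ still acts with linear part $\chi$. The lattices $L_1$ and $L_1'$ are modules of rank one over the principal ideal domain $\Z[\xi]$. So $L_1'=\lambda L_1$ for some $\lambda\in\C$. Multiplication by $\lambda$ preserves orientation and intertwines the two actions up to translations, hence up to isotopy. Thus $T/N\simeq T'/N$, and $q_N([T]-[T'])\in R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
The first statement is part of Theorem~\ref{thm:structure}. For the second, let $A_N$ be the image of $\Delta(\Gamma/N)$ in $P/R$. It is finitely generated by Lemma~\ref{lem:finite}~(2). By Lemma~\ref{lem:quotient}, $q_N$ induces a homomorphism $P/R\to A_N$, and this is the identity on $A_N$.

Choose normal subgroups $N_1\supset N_2\supset\cdots$ of finite index such that every subgroup of finite index contains one of them. Then $P/R$ is the increasing union of the groups $A_{N_i}$, each of which is a direct summand of the next. So $P/R$ is a countable direct sum of finitely generated abelian groups.
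\end{proof}

We turn to Proposition~\ref{prop:example}, and fix $n\ge2$. The group below is a variant of the nilpotent groups used by Saltman \cite{Sal} and Bogomolov \cite{Bog}. We make the orders of its generators large, so that all elements of small order are central.

Let $V=(\Z/12n\Z)^4$, with basis $e_1,\dots,e_4$, and let $\Lambda=\bigwedge^2(V/nV)\cong(\Z/n\Z)^6$. Let $B\colon V\times V\to\Lambda$ be the bilinear map with $B(e_i,e_j)=e_i\wedge e_j$ for $i<j$ and $B(e_i,e_j)=0$ for $i\ge j$. Define a group $\tG$ on the set $V\times\Lambda$ by
\[
(v,c)(v',c')=(v+v',\,c+c'+B(v,v')).
\]
Its commutators are $[(v,c),(v',c')]=(0,v\wedge v')$. Put
\[
\omega=e_1\wedge e_2+e_3\wedge e_4\qquad\text{and}\qquad G=\tG/\langle(0,\omega)\rangle .
\]
We identify $\langle(0,\omega)\rangle$ with $\Z/n\Z$ by sending $(0,\omega)$ to $1$. Thus $\tG$ is a central extension of $G$ by $\Z/n\Z$. The group $G$ is nilpotent, and it is generated by the images $g_1,\dots,g_4$ of the elements $(e_i,0)$. Let $C\subset G$ be the image of $nV\times\Lambda$. This is a central subgroup, and $G/C\cong(\Z/n\Z)^4$.

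\begin{lem}
\label{lem:group}
\begin{itemize}
\setlength{\itemsep}{2mm}
\item[(1)] Commuting elements of $G$ have commuting lifts in $\tG$.
\item[(2)] If $g^{12}=1$, or if $g$ is conjugate to $g^{-1}$, then $g\in C$.
\item[(3)] There is a set-theoretic section $s\colon G\to\tG$ that is a homomorphism on $C$ and satisfies $s(g^{-1})=s(g)^{-1}$ and $s(hgh^{-1})=s(h)s(g)s(h)^{-1}$ for all $g,h\in G$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $v,v'\in\Z^4$ and $u=v\wedge v'\in\bigwedge^2\Z^4$. Assuming $u\equiv k\omega\pmod n$, we must show that $n$ divides $k$. If it does not, then $k=p^ak'$ for some prime $p$ and some $a\ge0$ with $p\nmid k'$ and $p^{a+1}\mid n$. Then $u=p^au'$ with $u'\equiv k'\omega\pmod p$. The Pfaffian $u_{12}u_{34}-u_{13}u_{24}+u_{14}u_{23}$ vanishes because $u$ is decomposable, so the Pfaffian of $u'$ vanishes too. But the latter is congruent to $k'^2$ modulo $p$, a contradiction.

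(2) In both cases the image $v\in V$ of $g$ satisfies $12v=0$, and so $v\in nV$.

(3) The subgroup $nV\times\Lambda$ of $\tG$ is the direct product of its two factors, and $\omega$ is part of a basis of $\Lambda$. So the extension splits over $C$, and we define $s$ on $C$ by a splitting. By (2), the conjugacy classes outside $C$ come in pairs of distinct, mutually inverse classes. For each pair choose an element $g$ in one of the two classes and a lift $\tilde g$. Put $s(hg^{\pm1}h^{-1})=\tilde h\tilde g^{\pm1}\tilde h^{-1}$, where $\tilde h$ is any lift of $h$. This is well defined by (1), and it has the required properties.
\end{proof}

\begin{dfn}
\label{dfn:beta}
Let $O$ be a compact oriented surface with a principal $G$-bundle. Over a boundary circle with monodromy $c$, lift the bundle to the $\tG$-bundle with monodromy $s(c)$. By Lemma~\ref{lem:group}~(3), this lift does not depend on a base point or on a direction of the circle. The obstruction to extending these lifts over $O$ lies in $H^2(O,\partial O;\Z/n\Z)$. Let $\beta(O)\in\Z/n\Z$ be its value on the fundamental class.

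Call a $G$-manifold {\it generically free} if the stabilizer of each component acts faithfully on that component. For a generically free $G$-surface $F$, remove small disks around the branch points of $F/G$. This leaves a surface $O$ with a principal $G$-bundle, and we put $\beta(F)=\beta(O)$.
\end{dfn}

\begin{remark}
\label{rem:beta}
The number $\beta(O)$ is additive under gluing along boundary circles. For closed $O$ it is a characteristic number, so it vanishes if the bundle extends over a compact oriented $3$-manifold bounded by $O$. Suppose that $O$ is connected and that standard generators of $\pi_1O$ have monodromies $a_i,b_i,c_j$, where $\prod_i[a_i,b_i]\prod_jc_j=1$ and the $c_j$ correspond to the boundary circles. With a suitable sign convention,
\[
\beta(O)=\prod_i[s(a_i),s(b_i)]\prod_js(c_j).
\]
By Lemma~\ref{lem:group}, $\beta(O)=0$ if $O$ is an annulus, a torus, or a planar surface whose boundary monodromies lie in $C$.
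\end{remark}

\begin{lem}
\label{lem:beta}
Let $F$ be a generically free $G$-surface. Then $\beta(F)=0$ in each of the following cases:
\begin{itemize}
\setlength{\itemsep}{2mm}
\item[(1)] $F$ bounds a generically free $G$-manifold $M$;
\item[(2)] all components of $F$ are tori.
\end{itemize}
\end{lem}

\begin{proof}
(1) The quotient $M/G$ is an oriented $3$-orbifold. Its singular set consists of circles and of a graph, whose interior vertices are trivalent and whose end points are the branch points of $F/G$. Remove a regular neighborhood of the singular set. What remains is a compact $3$-manifold with a principal $G$-bundle. Its boundary is made of the surface $O$ of Definition~\ref{dfn:beta}, a torus for each circle, an annulus for each edge, and a pair of pants for each interior vertex.

The orders of the three monodromies at a vertex are $(2,2,r)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The first two monodromies lie in $C$ by Lemma~\ref{lem:group}~(2), and so the third does as well. By Remark~\ref{rem:beta}, $\beta$ vanishes on the whole boundary and on each part other than $O$. Hence $\beta(O)=0$.

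(2) Each component of $F/G$ is a torus without branch points, or a sphere with branching orders $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. All these orders divide $12$, so Lemma~\ref{lem:group}~(2) and Remark~\ref{rem:beta} apply.
\end{proof}

Since $[g_1,g_2][g_3,g_4]=1$ in $G$, the elements $g_1,\dots,g_4$ define a connected regular $G$-covering of the closed surface of genus two. Let $Y_n$ be its total space.

\begin{lem}
\label{lem:order}
We have $\beta(Y_n)=1$, and $n[Y_n]=0$ in $\Delta(G)$.
\end{lem}

\begin{proof}
The first claim holds because $[s(g_1),s(g_2)][s(g_3),s(g_4)]=(0,\omega)$.

The bordism group of free $G$-surfaces is $\Omega_2^{SO}(BG)=H_2(G;\Z)$. Let $y$ be the class of $Y_n$ in it, and let $\Theta$ be the subgroup generated by the classes of $G$-coverings of the torus. A finite group acting freely on a torus, preserving orientation, acts by translations. So $\Theta$ maps to zero in $\Delta(G)$ by Lemma~\ref{lem:finite}~(1), and it suffices to show that $ny\in\Theta$.

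Let $\alpha\in\operatorname{Hom}(H_2(G;\Z),\Q/\Z)=H^2(G;\Q/\Z)$ be any class that vanishes on $\Theta$. In the central extension $\widehat G$ of $G$ defined by $\alpha$, commuting elements of $G$ have commuting lifts. So the preimage of $C$ is central in $\widehat G$. As $G/C$ is abelian of exponent $n$, all commutators and all $n$-th powers in $\widehat G$ are central. Hence $[a,b]^n=[a^n,b]=1$ for all $a,b\in\widehat G$. Since $\alpha(y)$ is a product of two commutators in $\widehat G$, we get $\alpha(ny)=0$. This holds for every such $\alpha$, so $ny\in\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $H\subset\Gamma$ have finite index, and let $K$ be the kernel of a surjection $H\to G$. The {\it kernel} of a component of a periodic $\Gamma$-manifold $M$ is the group of elements of $\Gamma$ that fix it pointwise. Let $M_K$ be the union of the components whose kernel is exactly $K$. It is invariant under $H$, and it is a generically free $G$-manifold.

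A component of $M$ has the same kernel as each of its boundary components, as one sees from an invariant metric. Hence $\partial(M_K)=(\partial M)_K$. By Lemma~\ref{lem:beta}~(1), the rule $F\mapsto\beta(F_K)$ defines a homomorphism on $P$. By Lemma~\ref{lem:beta}~(2), it descends to
\[
\beta_K\colon P/R\longrightarrow\Z/n\Z .
\]
Using Theorem~\ref{thm:structure}, we extend $\beta_K$ to $\Delta(\Gamma)$ by sending primes to zero.

(1) Let $\Gamma=H$ have rank four, and send its generators to $g_1,\dots,g_4$. Then $\beta_K([Y_n])=1$ and $n[Y_n]=0$ by Lemma~\ref{lem:order}.

(2) For each $r\ge4$ choose a surjection of $\Gamma$ onto the symmetric group $\mathfrak S_r$, and let $H_r$ be the preimage of $\mathfrak S_{r-1}$. This is a maximal subgroup of index $r$, and it is free of rank at least $r+1$. Choose a surjection $H_r\to G$, with kernel $K_r$.

The normalizer of $K_r$ in $\Gamma$ is $H_r$. Otherwise $K_r$ would be normal in $\Gamma$, and so it would lie in the kernel of $\Gamma\to\mathfrak S_r$. The nilpotent group $G$ would then map onto $\mathfrak S_{r-1}$, which is not nilpotent.

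Put $Y_{n,r}=\Gamma\times_{H_r}Y_n$. The kernel of its component $\gamma Y_n$ is $\gamma K_r\gamma^{-1}$, which has index $r|G|$ in $\Gamma$. It follows that $(Y_{n,r})_{K_r}=Y_n$, and that $(Y_{n,r})_{K_{r'}}$ is empty for $r'\ne r$. Hence
\[
\beta_{K_{r'}}([Y_{n,r}])=\delta_{rr'} .
\]
Also $n[Y_{n,r}]=0$, as we see by inducing the null-bordism given by Lemma~\ref{lem:order}. A periodic $\Gamma$-surface has finitely many components, so only finitely many $\beta_{K_r}$ are non-zero on any given class. We obtain homomorphisms
\begin{equation}
\label{eq:split}
\bigoplus_{r\ge4}\Z/n\Z\longrightarrow\Delta(\Gamma)\longrightarrow\bigoplus_{r\ge4}\Z/n\Z
\end{equation}
whose composition is the identity.

(3) Restrict one of these actions to the subgroup generated by an element $\gamma$. Each orbit is induced from a component on which the stabilizer acts through a free action of a finite cyclic group, possibly trivial. Such an action bounds, because $\Omega^{SO}_2(B(\Z/l\Z))=H_2(\Z/l\Z;\Z)=0$.
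\end{proof}

Finally we need elements of infinite order. For $j\in J=\{6,10,14,\dots\}$, let $T_j$ be the torus $\R^2/\Z^2$ on which the first generator of $\Gamma$ acts by
\[
A_j=\begin{pmatrix}j&-1\\1&0\end{pmatrix}
\]
and the other generators act trivially.

\begin{lem}
\label{lem:Anosov}
The $T_j$ are prime, $T_j\not\simeq-T_j$, and $T_j\not\simeq\pm T_l$ for $j\ne l$. For every finite transitive $\Gamma$-set $X$, the $\Gamma$-surface $X\times T_j$ is prime or represents zero.
\end{lem}

\begin{proof}
The stabilizer of each component of $X\times T_j$ contains an element acting as a non-zero power of $A_j$. Such a power has infinite order and preserves no slope, so it extends over no solid torus. Hence $X\times T_j$ is minimal and does not have finite type. This proves the last statement.

The integer matrices commuting with the companion matrix $A_j$ are those of the form $aI+bA_j$ with $a,b\in\Z$. Their determinants satisfy
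\[
a^2+jab+b^2\equiv(a+b)^2\not\equiv-1\pmod4 .
\]
So $T_j\not\simeq-T_j$. By Lemma~\ref{lem:bundle}, $T_j$ then bounds no interval bundle, and it is prime. The trace of $A_j$ distinguishes $T_j$ from $\pm T_l$.
\end{proof}

A countable direct sum $D$ of cyclic groups is determined by its rank and by the number of its summands $\Z/p^i\Z$ for each prime power $p^i$. The latter is the dimension of $(p^{i-1}D)[p]/(p^iD)[p]$ over $\Z/p\Z$, where $[p]$ denotes the subgroup annihilated by $p$. These numbers are additive under direct sums. So if $D$ has infinite rank and has a direct summand $(\Z/n\Z)^\infty$ for every $n\ge2$, then
\begin{equation}
\label{eq:type}
D\cong\Z^\infty\oplus\bigoplus_{n\ge2}(\Z/n\Z)^\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:structure} and Proposition~\ref{prop:periodic}, $\Delta(\Gamma)$ is a countable direct sum of cyclic groups. The set $\mP_\infty$ is infinite by Lemma~\ref{lem:Anosov}, so the rank is infinite. Proposition~\ref{prop:example}~(2) gives the summands needed for \eqref{eq:type}.
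\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ker}]
By Kulikov's theorem \cite[Chapter 3]{Fu}, a subgroup of a direct sum of cyclic groups is again such a sum. So $\Ker\rho$ is a countable direct sum of cyclic groups. By Proposition~\ref{prop:example}~(3), the first map in \eqref{eq:split} has image in $\Ker\rho$. Hence $(\Z/n\Z)^\infty$ is a direct summand of $\Ker\rho$ for every $n\ge2$. In view of \eqref{eq:type}, it remains to show that the rank is infinite.

Map $\Gamma$ onto $U=(\Z/2\Z)^2$, and let $U_1,U_2,U_3$ be the subgroups of order two. Consider the $\Gamma$-sets
\[
X_+=U\sqcup U/U\sqcup U/U\qquad\text{and}\qquad X_-=U/U_1\sqcup U/U_2\sqcup U/U_3 .
\]
Both have six points, and on both a non-zero element of $U$ acts as a product of two disjoint transpositions. So for each $\gamma\in\Gamma$ there is a $\gamma$-equivariant bijection $X_+\to X_-$. Therefore the classes
\[
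z_j=[X_+\times T_j]-[X_-\times T_j]\qquad(j\in J)
\]
lie in $\Ker\rho$. By Lemma~\ref{lem:Anosov}, $z_j$ is the sum of $2[T_j]$ and a combination of disconnected primes. Theorem~\ref{thm:structure} now shows that the $z_j$ are linearly independent.
\end{proof}

\end{document}
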